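\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{problem}[theorem]{Problem}

\title{A short proof of Bose--Einstein condensation\\ in Sierpinski carpets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
J.~P.~Chen showed that the ideal massive Bose gas in an unbounded generalized Sierpinski carpet condenses exactly when the spectral dimension exceeds $2$, which is also when Brownian motion is transient, and that the ground state then takes up all the excess density. His proof uses a complete short-time expansion of the heat kernel trace and the meromorphic continuation of the spectral zeta function. We give an elementary proof that needs neither. It starts from the self-similarity of the Dirichlet form and the Barlow--Bass heat kernel bounds, and rests on a term-by-term comparison of two series. The comparison determines the condensate at every density, including those between the lower and upper critical densities. We also correct the closed formula for these two densities.
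\end{abstract}

\section{Introduction}

This paper concerns the condensation of non-interacting bosons in a fractal container. For generalized Sierpinski carpets, Chen~\cite{Chen} proved that Bose--Einstein condensation (BEC) is governed by the spectral dimension. His argument draws on the finest information available about the spectrum of the Laplacian, which prompts the question:

\emph{How much must one know about the spectrum of a carpet in order to prove that the Bose gas condenses?}

We will see that three facts suffice: the heat kernel trace has a power-law upper bound, it obeys a one-sided scaling inequality, and the lowest eigenvalue is simple. All three are proved below.

\medskip
\noindent\textbf{Notations.} The letters $c,C$ denote positive constants that depend only on the carpet and its Dirichlet form, and need not be the same at each occurrence. We put $a\wedge b=\min(a,b)$ and $a_+=\max(a,0)$, and $\zeta$ is the Riemann zeta function.

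\subsection{Generalized Sierpinski carpet}

Take integers $d\ge2$ and $l\ge3$. Cut $[0,1]^d$ into $l^d$ equal closed cubes, and let $F_1$ be the union of $m<l^d$ of them. Replacing each retained cube by a scaled copy of $F_1$, and repeating, gives sets $F_n$ made of $m^n$ cubes of side $l^{-n}$, which we call the \emph{$n$-cubes}. The set $F=\bigcap_n F_n$ is a \emph{generalized Sierpinski carpet} (GSC) under the following conditions~\cite[Section 2.2]{BBKT}.
\begin{enumerate}[label=(H\arabic*),nosep]
\item Every isometry of $[0,1]^d$ maps $F_1$ onto itself.
\item The interior of $F_1$ is connected.
\item For every $n\geq 1$ and every cube $B\subset[0,1]^d$ formed by $2^d$ grid cubes of side $l^{-n}$, the interior of $F_1\cap B$ is empty or connected.
\item $[0,1]\times\{0\}^{d-1}\subset F_1$.
\end{enumerate}
Let $\Psi_1,\dots,\Psi_m$ be the homotheties from $[0,1]^d$ onto the $1$-cubes, and $\nu$ the self-similar probability measure on $F$ with equal weights. We set $U=F\cap(0,1)^d$. The \emph{outer boundary} is the $\nu$-null set $\partial_oF=F\setminus U$, and the \emph{unbounded carpet} is $F_\infty=\bigcup_n l^nF$.

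\subsection{Statement of the problem}\label{sec:problem}

We keep the conventions of~\cite{Chen}. Let $\Delta$ be the Laplacian on $F$ with Dirichlet conditions on $\partial_oF$, let $\lambda_0\le\lambda_1\le\cdots$ be the eigenvalues of $-\Delta$, and let $d_s$ be the spectral dimension. The dilated carpet $LF$ has energy levels $\lambda_j/L^2$. Its \emph{spectral volume}~\cite{ADT,Chen} is $V_s(L)=(4\pi)^{d_s/2}\hat G L^{d_s}$, with a constant $\hat G>0$ defined in~\eqref{eq:Ghat}. At inverse temperature $\beta\in(0,\infty)$ and fugacity $z\in(0,e^{\beta\lambda_0/L^2})$, the grand canonical particle density is
\begin{equation}\label{eq:density}
\rho_L(z)=\frac1{V_s(L)}\sum_{j\ge0}\frac1{z^{-1}e^{\beta\lambda_j/L^2}-1}=\rho^0_L(z)+\rho^+_L(z).
\end{equation}
Here the \emph{condensate density} $\rho_L^0$ is the term $j=0$, and $\rho_L^+$ is the rest. The function $\rho_L$ increases continuously and strictly from $0$ to $\infty$, so for every $\rho>0$ there is a unique $z_L$ with $\rho_L(z_L)=\rho$.

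The thermodynamic limit is taken at fixed $\beta$ and $\rho$ along $L_n=l^n$, and we abbreviate the subscript $L_n$ to $n$. (Any other sequence $L_n\to\infty$ would serve equally well in the proofs.) The \emph{lower} and \emph{upper critical densities} are
\[
\underline\rho_c(\beta)=\liminf_{n\to\infty}\rho_n(1),\qquad \overline\rho_c(\beta)=\limsup_{n\to\infty}\rho_n(1).
\]
We say that \emph{BEC occurs} at $(\beta,\rho)$ if $\liminf_n\rho_n^0(z_n)>0$. The problem is to decide when this happens, and to find the size of the condensate.

\subsection{Methodology}

Chen begins with Kajino's expansion of the heat kernel trace up to an exponentially small error~\cite{Kajino14}. He continues the spectral zeta function to $\mathbb C$ (see also~\cite{ST}) and obtains $\rho_L$ by summing residues over infinitely many poles. The condensate is then identified by adapting~\cite[Theorem 5.2.30]{BR}. That step uses the sign of the second term in the expansion, convexity inequalities, Weyl asymptotics and an iterated limit. We are not aware of another proof for carpets.

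Our proof uses none of these steps. We expand~\eqref{eq:density} in powers of $z$, and check one term at a time that $\rho_L^+(z)$ is close to $\rho_L(z\wedge1)$ for \emph{all} admissible $z$ (Lemma~\ref{lem:key}). Since the estimate is uniform in $z$, the condensate is found by subtraction, without locating $z_L$ first.

The tools are classical. The power series is the Feynman cycle expansion. In Euclidean domains, rigorous treatments of the free gas by way of the heat kernel trace go back to Lewis and Pul\'e~\cite{LP}, van den Berg~\cite{vdB}, and van den Berg, Lewis and Pul\'e~\cite{BLP}, from whom we take the idea of measuring energies from the ground state. The separation of the ground state from the other modes in long cycles also appears, in the canonical ensemble, in~\cite{KVZ,Sun}. Our scaling inequality is one half of the Dirichlet--Neumann bracketing used on fractals by Kigami and Lapidus~\cite{KL}. For the relation between BEC and transience on graphs, see~\cite{Matsui}.

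\subsection{Main results}

The following hold for every GSC.
\begin{itemize}
\item \underline{Criterion for condensation (Theorem~\ref{thm:equiv}).} BEC at positive temperature, the inequality $d_s>2$, and the transience of Brownian motion on $F_\infty$ are equivalent.
\item \underline{Critical density (Proposition~\ref{prop:crit}).} Both critical densities are infinite if $d_s\le2$. If $d_s>2$, they are positive and at most $C_1\zeta(d_s/2)/(4\pi\beta)^{d_s/2}$, with the same constant $C_1\ge1$ as in~\cite{Chen}.
\item \underline{Size of the condensate (Theorem~\ref{thm:BEC}).} If $d_s>2$, then $\rho^0_L(z_L)=(\rho-\rho_L(1))_++o(1)$ as $L\to\infty$, uniformly in $\rho>0$.
\end{itemize}
The last formula is Einstein's formula for a box in $\mathbb R^d$, with $\rho_L(1)$ in the place of $\zeta(d/2)/(4\pi\beta)^{d/2}$. In~\cite{Chen} it is obtained for $\rho>\overline\rho_c(\beta)$. The upper bound in the second item is stated there as an equality for $\overline\rho_c(\beta)$, but it is one only if the leading term of the heat kernel trace does not oscillate (Proposition~\ref{prop:correct}). The separate computations in~\cite{Chen} for massless particles are not treated here.

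Section~\ref{sec:known} states what we quote about carpets. Section~\ref{sec:spec} proves the three spectral facts, and Section~\ref{sec:gas} deduces the results above. Section~\ref{sec:exact} discusses the value of the critical density.

\section{Established results on Sierpinski carpets}\label{sec:known}

Let $(\mathcal E,\mathcal F)$ be the regular Dirichlet form on $L^2(F,\nu)$ of the Brownian motion $X$ on $F$~\cite{BB,BBKT}, and write $\mathcal E(u)=\mathcal E(u,u)$. With $\rho_F$ the resistance scale factor, put
\[
R=\rho_Fm,\qquad d_w=\frac{\log R}{\log l}\ge2,\qquad \alpha=\frac{d_s}2=\frac{\log m}{\log R},
\]
so that $R^\alpha=m$. We quote two properties. Both are also among the starting points of~\cite{Chen}.

\medskip
\noindent\textbf{Self-similarity} (\cite{BBKT}; for this formulation see~\cite[Section 2]{Kajino23}). A function $u\in C(F)$ belongs to $\mathcal F$ if and only if every $u\circ\Psi_i$ does, and then
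\begin{equation}\label{eq:ss}
\mathcal E(u)=\rho_F\sum_{i=1}^m\mathcal E(u\circ\Psi_i).
\end{equation}

\noindent\textbf{Heat kernel bounds} (\cite[Theorem 1.3]{BB}, \cite[Theorem 4.30 and Remark 4.33]{BBKT}). The Brownian motions on $F$ and on $F_\infty$ are diffusions with continuous symmetric transition densities, which satisfy
\begin{equation}\label{eq:hk}
ct^{-\alpha}\exp\Big(-C\big(|x-y|^{d_w}/t\big)^{\frac1{d_w-1}}\Big)\le p_t(x,y)\le Ct^{-\alpha}\exp\Big(-c\big(|x-y|^{d_w}/t\big)^{\frac1{d_w-1}}\Big).
\end{equation}
This holds for $0<t\le1$ on $F$, and for all $t>0$ on $F_\infty$.

\medskip
Let $\mathcal C_U$ be the space of continuous functions in $\mathcal F$ with compact support in $U$. By definition, $-\Delta$ is the operator of the form $\mathcal E$ on the closure of $\mathcal C_U$ in $\mathcal F$. This is again a Dirichlet form, and its semigroup is that of the killed process~\cite[Section 4.4]{FOT}:
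\begin{equation}\label{eq:killed}
e^{t\Delta}f(x)=\mathbb E^x[f(X_t);\,t<\tau],\qquad \tau=\inf\{s\ge0:X_s\in\partial_oF\}.
\end{equation}

\section{Spectrum of the Laplacian on Sierpinski carpets}\label{sec:spec}

\subsection{The heat kernel trace}

Let $K(t)=\operatorname{Tr}e^{t\Delta}$ and $g(t)=t^\alpha K(t)$. The asymptotic periodicity of $g$ is due to Hambly~\cite{Hambly} and Kajino~\cite{Kajino10}, who used renewal arguments. Under Dirichlet conditions it follows from monotonicity alone.

\begin{lemma}\label{lem:trace}
The spectrum of $-\Delta$ is discrete, and there is a continuous function $G:(0,\infty)\to(0,\infty)$ such that
\[
G(Rt)=G(t)\quad\text{and}\quad g(t)\le G(t)\quad\text{for all }t>0,\qquad \lim_{t\downarrow0}\,[G(t)-g(t)]=0.
\]
In particular $g$ is bounded, and hence $\lambda_0>0$.
\end{lemma}

\begin{proof}
By~\eqref{eq:killed}, $e^{t\Delta/2}$ has a kernel between $0$ and $p_{t/2}$. So for $t\le1$,
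\[
K(t)\le\iint p_{t/2}(x,y)^2\,d\nu(x)\,d\nu(y)=\int p_t(x,x)\,d\nu(x)\le Ct^{-\alpha}.
\]
Thus the spectrum is discrete and $g$ is bounded on $(0,1]$.

Given $u_1,\dots,u_m\in\mathcal C_U$, define $u$ by $u\circ\Psi_i=u_i$. By self-similarity $u\in\mathcal C_U$, with $\mathcal E(u)=\rho_F\sum_i\mathcal E(u_i)$ and $\|u\|_2^2=m^{-1}\sum_i\|u_i\|_2^2$. A subspace of $\mathcal C_U$ of dimension $j+1$ on which the Rayleigh quotient is at most $\lambda$ therefore yields one of dimension $m(j+1)$ on which it is at most $R\lambda$. By the min-max principle, $\lambda_{mj+i}\le R\lambda_j$ for $0\le i<m$. Hence $K(t)\ge mK(Rt)$, that is,
\[
g(t)\ge g(Rt).
\]
So $g(R^{-n}t)$ increases with $n$ to a finite limit $G(t)\ge g(t)>0$, and $G(Rt)=G(t)$. The function $t^{-\alpha}G(t)=\lim_n m^{-n}K(R^{-n}t)$ is convex, so $G$ is continuous. By Dini's theorem $g(R^{-n}t)\to G(t)$ uniformly for $t\in[1,R]$, which says that $G(t)-g(t)\to0$ as $t\downarrow0$.
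\end{proof}

In the notation of~\cite{Chen}, $G(t)=G_0(-\log t)$. The constant in the spectral volume is the mean of this periodic function:
\begin{equation}\label{eq:Ghat}
\hat G=\frac1{\log R}\int_1^RG(t)\,\frac{dt}t .
\end{equation}

\subsection{The lowest eigenvalue}

The next fact is assumed in~\cite[Section 4.1]{Chen}, and is used in the proof given there. For completeness we verify it, by the usual Perron--Frobenius argument.

\begin{lemma}\label{lem:simple}
$\lambda_0<\lambda_1$.
\end{lemma}

\begin{proof}
We first show that $U$ is connected. By (H1) and (H4), $F$ contains every edge of every $n$-cube. Any two $n$-cubes are linked by a chain of $n$-cubes in which neighbours share a $(d-1)$-dimensional face. For $n=1$ this follows from (H2), and it passes from $n$ to $n+1$ because corner subcubes are always retained. For $n\ge1$, the vertices of an $n$-cube $\prod_i[a_i,b_i]$ that lie in $U$ form the nonempty product $\prod_i(\{a_i,b_i\}\cap(0,1))$. They are joined to each other along edges lying in $U$, and two neighbouring cubes have such a vertex in common. So all level-$n$ vertices in $U$ lie in one component of $U$. These sets of vertices increase with $n$ and their union is dense in $U$. Hence $U$ is connected.

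Now let $\varphi\ge0$ be an eigenfunction for $\lambda_0$. Fix $x_0\in U$, at distance $2\delta$ from $\partial_oF$. Let $B$ be the open ball in $F$ of radius $r\le\delta\wedge1$ about $x_0$, and let $t=r^{d_w}$. By~\eqref{eq:hk},
\[
M:=\sup\{p_s(w,y):0<s\le1,\ |w-y|\ge\delta\}<\infty .
\]
Apply~\eqref{eq:killed} to $\varphi\mathbf 1_B$. The strong Markov property at $\tau$ and the lower bound in~\eqref{eq:hk} give, for a.e.\ $x\in B$,
\[
e^{-t\lambda_0}\varphi(x)\ge\mathbb E^x[(\varphi\mathbf 1_B)(X_t)]-\mathbb E^x[(\varphi\mathbf 1_B)(X_t);\,\tau\le t]\ge(ct^{-\alpha}-M)\int_B\varphi\,d\nu .
\]
For small $r$ we have $ct^{-\alpha}>M$. So every point of $U$ has a neighbourhood on which either $\varphi>0$ a.e.\ or $\varphi=0$ a.e. As $U$ is connected and $\nu$ has full support, $\varphi>0$ a.e.

If $\psi$ is any real eigenfunction for $\lambda_0$, then $\mathcal E(|\psi|)\le\mathcal E(\psi)$, so $|\psi|$ is one too. By the above, each of $|\psi|\pm\psi$ is a.e.\ zero or a.e.\ positive. Thus $\psi$ has a strict sign, and no two such eigenfunctions are orthogonal.
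\end{proof}

\section{Massive Bose gas in Sierpinski carpets}\label{sec:gas}

Fix $\beta$, and from now on write
\[
t=\frac\beta{L^2},\qquad \kappa=\frac1{(4\pi\beta)^\alpha\hat G},\qquad\text{so that}\quad \frac1{V_s(L)}=\kappa t^\alpha .
\]
Expanding each summand of~\eqref{eq:density} as a geometric series, we get
\begin{equation}\label{eq:series}
\rho_L(z)=\kappa\sum_{k\ge1}\frac{z^k}{k^\alpha}\,g(kt),\qquad
\rho^+_L(z)=\kappa\sum_{k\ge1}\frac{z^k}{k^\alpha}\,(kt)^\alpha\sum_{j\ge1}e^{-kt\lambda_j}.
\end{equation}

\subsection{Bose--Einstein condensation in the unbounded carpet}

\begin{proposition}\label{prop:crit}
If $d_s\le2$, then $\underline\rho_c(\beta)=\overline\rho_c(\beta)=\infty$. If $d_s>2$, then
\begin{equation}\label{eq:crit}
\rho_L(1)=\kappa\sum_{k\ge1}k^{-\alpha}G(kt)+o(1)\quad\text{as }L\to\infty,
\end{equation}
and consequently
\begin{equation}\label{eq:bounds}
0<\frac{\min G}{\hat G}\,\frac{\zeta(d_s/2)}{(4\pi\beta)^{d_s/2}}\le\underline\rho_c(\beta)\le\overline\rho_c(\beta)\le\frac{\max G}{\hat G}\,\frac{\zeta(d_s/2)}{(4\pi\beta)^{d_s/2}} .
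\end{equation}
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:trace}, $G(kt)-g(kt)$ is bounded and tends to $0$ for each $k$ as $L\to\infty$. If $\alpha>1$, dominated convergence in~\eqref{eq:series} gives~\eqref{eq:crit}. For any $\alpha$, Fatou's lemma gives
\begin{equation}\label{eq:fatou}
\liminf_{L\to\infty}\rho_L(z)\ge\kappa\,(\min G)\sum_{k\ge1}\frac{z^k}{k^\alpha},\qquad 0<z\le1,
\end{equation}
and the right side is infinite when $z=1$ and $\alpha\le1$.
\end{proof}

The main step is to show that raising the fugacity above $1$ adds almost nothing to the density of excited particles.

\begin{lemma}\label{lem:key}
Let $d_s>2$. For every $L>0$ and every $z\in(0,e^{t\lambda_0})$,
\[
\big|\rho_L^+(z)-\rho_L(z\wedge1)\big|\le\varepsilon_L:=C\kappa\sum_{k\ge1}\frac{(kt)\wedge1}{k^\alpha},
\]
and $\varepsilon_L\to0$ as $L\to\infty$.
\end{lemma}

\begin{proof}
Put $s=kt$ and $w=z^k$, so that $0<w<e^{s\lambda_0}$. By~\eqref{eq:series}, the $k$th term of $\rho_L^+(z)-\rho_L(z\wedge1)$ is $\kappa k^{-\alpha}D$, where
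\[
D=ws^\alpha\sum_{j\ge1}e^{-s\lambda_j}-(w\wedge1)\,g(s)=(w-1)_+\,g(s)-ws^\alpha e^{-s\lambda_0}.
\]
For $s\le1$, the second expression and $\alpha>1$ give
\[
|D|\le(e^{s\lambda_0}-1)\max G+s^\alpha\le Cs .
\]
For $s\ge1$, the first expression and $\lambda_1>\lambda_0$ give
\[
|D|\le s^\alpha\sum_{j\ge1}e^{-s(\lambda_j-\lambda_0)}+\max G\le s^\alpha e^{-(s-1)(\lambda_1-\lambda_0)}e^{\lambda_0}K(1)+\max G\le C .
\]
Summing over $k$ proves the bound, and $\varepsilon_L\to0$ by dominated convergence.
\end{proof}

Parts (i) and (ii) of the next theorem make up the condensation theorem of~\cite[Section 5.1]{Chen}.

\begin{theorem}\label{thm:BEC}
Let $d_s>2$ and $\rho>0$, and let $z_L$ solve $\rho_L(z_L)=\rho$. Then
\begin{equation}\label{eq:main}
\big|\rho^0_L(z_L)-(\rho-\rho_L(1))_+\big|\le\varepsilon_L .
\end{equation}
In particular $\liminf_n\rho_n^0(z_n)=(\rho-\overline\rho_c(\beta))_+$ and $\limsup_n\rho_n^0(z_n)=(\rho-\underline\rho_c(\beta))_+$. Moreover:
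\begin{enumerate}[label=(\roman*),nosep]
\item If $\rho\le\overline\rho_c(\beta)$, then $\limsup_n\rho_n(\overline z)=\rho$ has a unique root $\overline z\in(0,1]$, and $\liminf_nz_n=\overline z$.
\item If $\rho>\overline\rho_c(\beta)$, then $z_n\to1$ and $\rho_n^0(z_n)+\rho_n(1)\to\rho$.
\end{enumerate}
\end{theorem}

\begin{proof}
We have $\rho_L^+(z_L)=\rho-\rho_L^0(z_L)$. Since $\rho_L$ is increasing, we also have $\rho_L(z_L\wedge1)=\rho\wedge\rho_L(1)=\rho-(\rho-\rho_L(1))_+$. So~\eqref{eq:main} is Lemma~\ref{lem:key} at $z=z_L$.

(i) Because $g$ is bounded and $\alpha>1$, the functions $\rho_n$ in~\eqref{eq:series} are equicontinuous on $[0,1]$. Thus $\limsup_n\rho_n$ is continuous there and runs from $0$ to $\overline\rho_c(\beta)$, so a root $\overline z$ exists. Again by~\eqref{eq:series}, $\rho_n(z)/z$ increases with $z$. Hence $z_n/\overline z$ lies between $1$ and $\rho/\rho_n(\overline z)$. The last ratio has lower limit $1$, so $\liminf_nz_n=\overline z$. This also shows that the root is unique.

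(ii) For large $n$ we have $\rho_n(1)<\rho$. Then $1<z_n<e^{\beta\lambda_0/L_n^2}\to1$, and~\eqref{eq:main} gives the second limit.
\end{proof}

\subsection{Connection to Brownian motion}

As usual, Brownian motion on $F_\infty$ is called \emph{transient} if its Green function $\int_0^\infty p_s(x,y)\,ds$ is finite for $x\ne y$. See~\cite[Section 3.5]{CF} for the equivalent description in terms of sample paths. We can now prove the criterion of~\cite[Section 5.2]{Chen}.

\begin{theorem}\label{thm:equiv}
For every GSC, these three statements are equivalent:
\begin{enumerate}[label=(\arabic*),nosep]
\item $d_s>2$.
\item Brownian motion on $F_\infty$ is transient.
\item BEC occurs at some $(\beta,\rho)\in(0,\infty)^2$.
\end{enumerate}
If they hold, BEC occurs exactly when $\rho>\overline\rho_c(\beta)$, and in particular whenever
\[
\rho>\frac{C_1}{(4\pi\beta)^{d_s/2}}\,\zeta\Big(\frac{d_s}2\Big),\qquad C_1=\frac{\max G}{\hat G}\ge1 .
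\]
If they fail, then $\rho_n^0(z_n)\to0$ for all $\beta$ and $\rho$.
\end{theorem}

\begin{proof}
The equivalence of (1) and (2) is due to Barlow and Bass~\cite[Theorem 8.1]{BB}, and can be read off from~\eqref{eq:hk}. Indeed, for $x\neq y$ the function $s\mapsto p_s(x,y)$ is bounded, and for $s\ge|x-y|^{d_w}$ it lies between $cs^{-\alpha}$ and $Cs^{-\alpha}$. It is therefore integrable exactly when $\alpha>1$.

If $d_s>2$, the assertions about BEC follow from Theorem~\ref{thm:BEC} and~\eqref{eq:bounds}. If $d_s\le2$, then for any $\beta$ and $\rho$ we can fix $z<1$ for which the right side of~\eqref{eq:fatou} exceeds $\rho$. For large $n$ we then have $z_n<z$, and so
\[
\rho^0_n(z_n)\le\frac1{V_s(L_n)}\,\frac z{1-z}\longrightarrow0 .\qedhere
\]
\end{proof}

\section{Towards the exact critical density}\label{sec:exact}

In~\cite[Section 5.1]{Chen}, the two explicit bounds in~\eqref{eq:bounds} are given as the values of $\underline\rho_c(\beta)$ and $\overline\rho_c(\beta)$. This would require all the terms of~\eqref{eq:crit} to be extremal at the same time.

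\begin{proposition}\label{prop:correct}
Let $d_s>2$. Each of the equalities $\overline\rho_c(\beta)=\kappa\,\zeta(\alpha)\max G$ and $\underline\rho_c(\beta)=\kappa\,\zeta(\alpha)\min G$ holds if and only if $G$ is constant.
\end{proposition}

\begin{proof}
If $G$ is constant, both follow from~\eqref{eq:bounds}. Conversely, the function $s\mapsto\sum_kk^{-\alpha}G(ks)$ is continuous and invariant under $s\mapsto Rs$, so it has a maximum point $s_*$. By~\eqref{eq:crit}, the first equality forces $G(ks_*)=\max G$ for all $k\ge1$. The numbers $\log k$ are dense modulo $\log R$, since they tend to infinity with increments tending to zero. Hence $G$ is constant. The second equality is treated in the same way.
\end{proof}

\begin{remark}
The dependence on $L$ in~\eqref{eq:crit} disappears along $L_n=R^{n/2}$. This sequence gives the energy levels $R^{-n}\lambda_j$, which are those of $l^nF$ when it carries the Laplacian of $F_\infty$. Along it the two critical densities coincide, and both equal $\kappa\sum_kk^{-\alpha}G(k\beta)$.
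\end{remark}

Whether the bounds~\eqref{eq:bounds} are strict thus depends on the following question, which is raised in~\cite[Section 2.3]{Chen}. The numerical evidence reported there suggests that the answer is yes, but we know of no proof.

\begin{problem}
Is $G$ nonconstant for every GSC?
\end{problem}

\end{document}
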